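\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\bom}{{\boldsymbol{\omega}}}
\newcommand{\Se}{{\mathcal{S}_\e}}
\newcommand{\He}{\mathcal{H}_\e}
\newcommand{\Ho}{\mathcal{H}_0}
\newcommand{\Ie}{\mathcal{I}_\e}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[Eigenvalues of flattened hypersurfaces]{A short proof of the eigenvalue asymptotics for flattened compact hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
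Borisov and Freitas found a three-term expansion for the Laplace--Beltrami eigenvalues of a compact hypersurface compressed by a factor $\e$ onto a double-sided flat domain. We derive it from one change of variables and first-order perturbation theory, without matched asymptotic expansions. The argument improves the remainder from $\Odr(\e^{2+\rho})$, $\rho<1/2$, to $\Odr(\e^4\ln^2\e)$ and corrects a factor $2$ in the stated logarithmic coefficient. We also improve the rate of resolvent convergence from $\e^{2/3}$ to $\e$.
\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet eigenvalues of a Euclidean domain tend to infinity when the domain is compressed in one direction, and their asymptotics are known in detail \cite{BF09,FS}. The eigenvalues of its boundary stay bounded. If $\e$ is the compression factor, the boundary $\Se$ approaches two copies of a flat domain $\om$ joined along $\p\om$. Borisov and Freitas \cite{BF} proved that the spectrum of $\Se$ tends to the union of the Dirichlet and Neumann spectra of $\om$. Their main theorem gives the next two terms, of orders $\e^2\ln\e$ and $\e^2$. The same degeneration appears in numerical work on ellipsoids \cite{EK} and in a recent construction of eigenfunctions with many local maxima \cite{Z}.

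The difficulty is that the slope of $\Se$ is infinite along the edge $\p\om$, however small $\e$ is. In \cite{BF} this is handled by matching an outer expansion with singular coefficients to an inner expansion, which has to be carried to order $\e^6$ to justify the result. We know of no other proof. The purpose of this paper is to give one in which no correction to the eigenfunctions is computed.

The idea can be seen in the model example of \cite{BF}, the ellipse with semi-axes $1$ and $\e$. Parametrized by arc length, it is a circle of length $4\ell$, where $\ell$ is a complete elliptic integral,
\[
\ell=1+\frac{\e^2}{2}\Big(\ln\frac4\e-\frac12\Big)+\Odr(\e^4|\ln\e|).
\]
Its eigenvalues $(\pi k/2\ell)^2$ are therefore
\begin{equation}\label{ellipse}
\frac{\pi^2k^2}{4}\Big(1+\e^2\ln\e+\big(\tfrac12-2\ln2\big)\e^2+\tfrac34\e^4\ln^2\e+\Odr(\e^4|\ln\e|)\Big).
\end{equation}
In this parametrization there is no boundary layer. We show that the same holds in every dimension. Once the cross-sections normal to the edge are parametrized by arc length, the metric of $\Se$ differs from the flat one by $\Odr(\e^2|\ln\e|)$ \emph{uniformly}. Ordinary first-order perturbation theory then gives both correction terms at once.

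The tools are classical. The first variation of an eigenvalue under a change of metric goes back to Berger \cite{Be}; see also \cite{BU,EI}. The tensor in that formula is divergence free, which is the fact behind the Rellich and Pohozaev identities. The reduction of a multiple eigenvalue to a finite matrix is standard \cite{K}, and general versions are given in \cite{BORS,Ko}; we prove the elementary case that we need. From \cite{BF} we take the setting, the edge coordinate $\zeta$ and the scheme of the resolvent estimate, but none of its results is used.

Section~\ref{sec:results} contains the statements. The change of variables and the perturbation lemma are in Section~\ref{sec:prelim}. Section~\ref{sec:res} treats the resolvent. The expansion is proved in Section~\ref{sec:asym}, which does not depend on Section~\ref{sec:res}.

\section{Problem formulation and main results}\label{sec:results}

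Let $\om\subset\mathbb{R}^n$, $n\geqslant2$, be a bounded domain with $C^\infty$ boundary. We write $\nu$ for the inward unit normal, $ds$ for the measure on $\p\om$ and $\tau$ for the distance to $\p\om$. Thus $x=P+\tau\nu(P)$, $P\in\p\om$, near the boundary. Given $h_\pm\in C^\infty(\om)\cap C(\overline\om)$ and a small $\e>0$, put
\[
\Se:=\{(x,\e h_+(x)):x\in\overline\om\}\cup\{(x,-\e h_-(x)):x\in\overline\om\}.
\]
The hypotheses are those of \cite{BF}.
\begin{enumerate}
\item[(A1)] $h_++h_->0$ in $\om$, and $h_\pm=0$ on $\p\om$.
\item[(A2)] For some $t_0>0$ and all $P\in\p\om$, $0\leqslant\pm t\leqslant t_0$, the equation $t=\pm h_\pm(P+\tau\nu(P))$ has a unique small solution $\tau=a(t,P)$. Moreover, $a\in C^\infty([-t_0,t_0]\times\p\om)$ and $\p_t^2a>0$.
\end{enumerate}
Since $a\geqslant0$ and $a(0,P)=0$, we have $a=a_2(P)t^2+\Odr(t^3)$ with $a_2>0$. Let $\He$ be the non-negative Laplace--Beltrami operator on $\Se$.

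Let $\bom$ consist of two copies of $\om$, called sheets. A function on $\bom$ is a pair $u=(u_+,u_-)$, and an integral over $\bom$ is the sum of the integrals over the sheets. We put $h:=(h_+,-h_-)$ and denote by $\bom^\delta$ the part of $\bom$ where $\tau\geqslant\delta$. The operator $\Ie$ lifts functions vertically from $\bom$ to $\Se$; it is omitted in the proofs.

The space $W_2^1(\bom)$ consists of the pairs $u_\pm\in W_2^1(\om)$ with equal traces on $\p\om$, and $\Ho$ is the operator in $L_2(\bom)$ given by the form $(\nabla u,\nabla v)_{L_2(\bom)}$ on this space. The unitary map $u\mapsto2^{-1/2}(u_+-u_-,u_++u_-)$ turns $\Ho$ into the direct sum of the Dirichlet and Neumann Laplacians on $\om$. Hence the spectrum of $\Ho$ is the union of their spectra. By elliptic regularity, the eigenfunctions of $\Ho$ are smooth up to the boundary on each sheet, and its resolvent is bounded from $L_2(\bom)$ to $W_2^2(\om)\oplus W_2^2(\om)$.

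\begin{theorem}\label{th:res}
Let $Z\subset\mathbb{C}$ be compact and disjoint from the spectrum of $\Ho$. For $z\in Z$ and small $\e$,
\[
\|(\He-z)^{-1}-\Ie(\Ho-z)^{-1}\Ie^{-1}\|_{L_2(\Se)\to W_2^1(\Se)}\leqslant C(Z)\,\e.
\]
\end{theorem}

Let $\kappa_j(\e)$ and $\kappa_j$ be the eigenvalues of $\He$ and $\Ho$, in increasing order and with multiplicity.

\begin{theorem}\label{th:conv}
For small $\e$ and all $j$,
\begin{equation}\label{conv}
|\kappa_j(\e)-\kappa_j|\leqslant C\kappa_j\,\e^2|\ln\e|,
\end{equation}
with $C$ independent of $j$ and $\e$. In particular, if $\lambda$ is an eigenvalue of $\Ho$ of multiplicity $m$, exactly $m$ eigenvalues $\lambda_1(\e)\leqslant\dots\leqslant\lambda_m(\e)$ of $\He$ tend to $\lambda$. The corresponding spectral projectors satisfy
\[
\|\mathcal{P}_\e-\Ie\mathcal{P}_0\Ie^{-1}\|_{L_2(\Se)\to W_2^1(\Se)}\leqslant C(\lambda)\,\e.
\]
\end{theorem}

Fix such a $\lambda$ and a real basis $\psi_1,\dots,\psi_m$ of its eigenspace, orthonormal in $L_2(\bom)$. On $\p\om$ the functions $\Psi_i^{(0)}:=\psi_{i,\pm}$ and $\Psi_i^{(1)}:=\pm\p_\tau\psi_{i,\pm}$ do not depend on the sign. Set
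\[
\beta_{ij}:=\Psi_i^{(1)}\Psi_j^{(1)}+\lambda\Psi_i^{(0)}\Psi_j^{(0)}-\nabla_P\Psi_i^{(0)}\cdot\nabla_P\Psi_j^{(0)},
\]
where $\nabla_P$ is the gradient on $\p\om$, and define two symmetric matrices by
\begin{align}
\Lambda^{(0)}_{ij}:={}&\int_{\p\om}\frac{\beta_{ij}}{2a_2}\,ds,\label{L0}\\
\Lambda^{(1)}_{ij}:={}&-\lim_{\delta\to+0}\bigg[\frac12\int_{\bom^\delta}|\nabla h|^2(\lambda\psi_i\psi_j-\nabla\psi_i\cdot\nabla\psi_j)\,dx\label{L1}\\
&\qquad+\int_{\bom^\delta}(\nabla h\cdot\nabla\psi_i)(\nabla h\cdot\nabla\psi_j)\,dx+\ln\delta\int_{\p\om}\frac{\beta_{ij}}{4a_2}\,ds\bigg]\notag\\
&-\int_{\p\om}\frac{1+4\ln2+\ln a_2}{4a_2}\,\beta_{ij}\,ds.\notag
\end{align}
A change of orthonormal basis conjugates both by the same orthogonal matrix, so the choice of basis does not affect the main theorem.

\begin{theorem}\label{th:main}
The limit in \eqref{L1} exists. The eigenvalues $\mu_k(t)$ of $\Lambda^{(0)}+t\Lambda^{(1)}$ can be numbered so that they are holomorphic near $t=0$ and
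\begin{equation}\label{main}
\lambda_k(\e)=\lambda+\e^2\ln\e\;\mu_k\Big(\frac1{\ln\e}\Big)+\Odr(\e^4\ln^2\e),\qquad k=1,\dots,m.
\end{equation}
In particular, the numbers $\mu_k(1/\ln\e)$ tend to the eigenvalues of $\Lambda^{(0)}$.
\end{theorem}

These statements sharpen Theorems 2.1--2.3 of \cite{BF}, where the resolvent rate is $\e^{2/3}$ and the remainder in \eqref{main} is $\Odr(\e^{2+\rho})$, $\rho<1/2$. We do not consider the supplementary description of $\mathcal{P}_\e$ by inner and outer expansions in \cite[Theorem 5.3]{BF}.

\begin{remark}
The matrix $\Lambda^{(1)}$ is exactly that of \cite{BF}. The matrix $\Lambda^{(0)}$ is printed in \cite[(2.9)]{BF} with $1/a_2$ in place of $1/(2a_2)$, and the expansion fails with that constant unless $\Lambda^{(0)}=0$. This is a slip in the statement: the solvability condition derived in \cite[Section 5.3]{BF} contains the factor $b_1^2/2=1/(2a_2)$, in agreement with \eqref{L0}.
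\end{remark}

As an example, take the thin ellipsoid over the unit disk, for which $h_\pm=\sqrt{1-|x|^2}$ and $a_2=1/2$. Let $\lambda$ be the first Dirichlet eigenvalue of the disk. Then $\Psi_1^{(0)}=0$ and $(\Psi_1^{(1)})^2=\lambda/2\pi$, so that $\Lambda^{(0)}=\lambda$ and
\[
\lambda_1(\e)=\lambda(1+\e^2\ln\e)+\Odr(\e^2).
\]
The relative logarithmic correction is the same as for the ellipse in \eqref{ellipse}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\e$ is small, the constants $C$ do not depend on $\e$, and
\[
\eta:=\e^2|\ln\e|.
\]
Vectors are columns, $*$ denotes transposition, $\E$ is the identity matrix, $|M|$ is the operator norm of a matrix, and $M:N:=\Tr(M^*N)$.

\subsection{Parametrization as a graph}
Let $e$ be a unit vector parallel to $\nabla h$, arbitrary where $\nabla h=0$. In the coordinates $x$ the metric of $\Se$ is $G=\E+\e^2\nabla h(\nabla h)^*$. Its volume element is $J\,dx$, and
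\[
J=\sqrt{1+\e^2|\nabla h|^2},\qquad G^{1/2}=\E+B,\qquad B:=(J-1)\,ee^*.
\]

By (A2), $a/t^2$ is smooth and positive, so $\zeta:=t\sqrt{a/t^2}$ can replace $t$ as a smooth variable near $t=0$. Write $t=b(\zeta,P)$, where $b(0,P)=0$ and $\p_\zeta b(0,P)=a_2^{-1/2}$. Then $(\zeta,P)$ are smooth coordinates on $\Se$ across the edge. The sign of $\zeta$ indicates the sheet, $\tau=\zeta^2$, and $h=b(\zeta,P)$.

We have $\nabla\zeta=\nu/2\zeta$, and $\nabla_Pb$ vanishes at $\zeta=0$. Hence $\zeta\nabla h=\frac12(\p_\zeta b)\nu+\zeta^2Y$ with $Y$ smooth in $(\zeta,P)$. It follows that in a fixed collar $\tau\leqslant\tau_0$ the function $p:=|\zeta\nabla h|$ is smooth and positive in $(\zeta,P)$. Choosing the sign of $e$ suitably, we have there
\begin{equation}\label{edge}
J=\sqrt{1+\frac{\e^2p^2}{\tau}},\qquad p(0,P)=\frac1{2\sqrt{a_2}},\qquad e=\nu+\Odr(\tau).
\end{equation}
Since $\nabla h$ is bounded outside the collar, on all of $\bom$
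\begin{equation}\label{Jpoint}
0\leqslant J-1\leqslant C\min\{\e\tau^{-1/2},\e^2\tau^{-1}\}.
\end{equation}
Splitting the integrals at $\tau=\e^2$ gives
\begin{equation}\label{Jint}
\int_0^{\tau_0}(J-1)\,d\tau\leqslant C\eta,\qquad\int_\bom(J-1)\,dx\leqslant C\eta.
\end{equation}

\subsection{Parametrization by arc length}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\tau_0/2]$ and supported in $[0,\tau_0)$. On each sheet define
\[
\phi(\tau,P):=\int_0^\tau\big(J(\tau',P)-1\big)\,d\tau',\qquad X:=\chi(\tau)\,\phi\,\nu,\qquad F(x):=x+X(x),
\]
with $X=0$ outside the collar. Near the edge, the distance from $F(x)$ to $\p\om$ is $\int_0^\tau J\,d\tau'$. Up to the small contribution of the tangential slope, this is the arc length of the normal cross-section. The next lemma says that the Jacobian matrix $DF$ is uniformly close to $G^{1/2}$, although both are unbounded.

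\begin{lemma}\label{lm:map}
The map $v\mapsto v\circ F$ is a bijection of $W_2^1(\bom)$ onto $W_2^1(\Se)$, and the matrix $R:=DF-G^{1/2}=DX-B$ satisfies
\begin{equation}\label{R}
|X|+|R|\leqslant C\eta\quad\text{on }\bom.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{edge} at fixed $\tau$, we get
\[
|\nabla_PJ|=\frac{J^2-1}{J}\,\frac{|\nabla_Pp|}{p}\leqslant C(J-1).
\]
Thus $|\phi|+|\nabla_P\phi|\leqslant C\eta$ by \eqref{Jint}. As $\p_\tau\phi=J-1$, it follows that
\[
DX-B=(J-1)(\chi\,\nu\nu^*-ee^*)+\Odr(\eta).
\]
The first factor is $\Odr(\e^2/\tau)$ by \eqref{Jpoint}. The second is $\Odr(\tau)$, by \eqref{edge} for $\tau\leqslant\tau_0/2$ and trivially elsewhere. This proves \eqref{R}.

On each normal segment $0\leqslant\tau\leqslant\tau_0$, the map $F$ acts by $\tau\mapsto\tau+\chi\phi$. This function fixes the endpoints, and its derivative is at least $1-C\eta>0$. Near the edge it equals
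\[
2\,\bigg|\int_0^\zeta\sqrt{\xi^2+\e^2p^2(\xi,P)}\,d\xi\bigg|,
\]
which on either side of $\zeta=0$ is smooth up to $\zeta=0$ and has non-zero $\zeta$-derivative. So $F$ defines a diffeomorphism of each closed half of $\Se$ onto $\overline\om$, equal to the identity on the edge. The first claim follows, because $W_2^1(\Se)$ consists of the pairs of $W_2^1$ functions on the halves with equal traces.
\end{proof}

Put $K:=RG^{-1/2}$ and $\widetilde K:=K\circ F^{-1}$. Since $G\geqslant\E$,
\[
|K|\leqslant C\eta,\qquad DF\,G^{-1/2}=\E+K,\qquad\det DF=J\det(\E+K).
\]
The length of the gradient of a function $u$ on $\Se$ is $|G^{-1/2}\nabla u|$. Hence the substitution $y=F(x)$ gives
\begin{equation}\label{forms}
\begin{aligned}
\fa[v,v]&:=\|\nabla(v\circ F)\|^2_{L_2(\Se)}=\int_\bom\frac{|(\E+\widetilde K)^*\nabla v|^2}{\det(\E+\widetilde K)}\,dy,\\
\fb[v,v]&:=\|v\circ F\|^2_{L_2(\Se)}=\int_\bom\frac{|v|^2}{\det(\E+\widetilde K)}\,dy.
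\end{aligned}
\end{equation}
The eigenvalues of $\He$ are those of the form $\fa$ relative to $\fb$ on the fixed space $W_2^1(\bom)$. The coefficients of these forms differ from the flat ones by $\Odr(\eta)$ uniformly, so their Rayleigh quotient is that of $\Ho$ times $1+\Odr(\eta)$. The min-max principle now proves \eqref{conv}.

\subsection{An auxiliary lemma}
We shall use the following inequality, on $\bom$ or on $\Se$. Suppose that the eigenfunction expansion of $w\in W_2^1$ involves only eigenvalues $\kappa$ with $|\kappa-z|\geqslant c(1+\kappa)$, where $c>0$. Then
\begin{equation}\label{gap}
c\,\|w\|_{W_2^1}\leqslant\sup_{\|v\|_{W_2^1}=1}\big|(\nabla w,\nabla v)_{L_2}-z(w,v)_{L_2}\big|.
\end{equation}
Indeed, in terms of the Fourier coefficients $w_\kappa$, the squares of the two sides are $c^2\sum(1+\kappa)|w_\kappa|^2$ and $\sum|\kappa-z|^2(1+\kappa)^{-1}|w_\kappa|^2$.

Let $V$ be the real span of $\psi_1,\dots,\psi_m$, with the scalar product of $L_2(\bom)$.

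\begin{lemma}\label{lm:pert}
Let $\sigma_1\leqslant\dots\leqslant\sigma_m$ be the eigenvalues of the form $\fq:=\fa-\lambda\fb$ restricted to $V$. Then $\lambda_k(\e)=\lambda+\sigma_k+\Odr(\eta^2)$.
\end{lemma}

\begin{proof}
All norms in this proof are those of $W_2^1(\bom)$. The form $\fq_0[u,v]:=(\nabla u,\nabla v)_{L_2(\bom)}-\lambda(u,v)_{L_2(\bom)}$ vanishes when either argument is in $V$. By \eqref{forms},
\[
|(\fq-\fq_0)[u,v]|\leqslant C\eta\|u\|\|v\|.
\]
Let $u_1,\dots,u_m$ be real $\fb$-orthonormal eigenfunctions of $\fa$ relative to $\fb$ with eigenvalues $\lambda_k(\e)$. Their norms are bounded, and $d_k:=\lambda_k(\e)-\lambda=\Odr(\eta)$ by \eqref{conv}. Write $u_k=v_k+w_k$, with $v_k\in V$ and $w_k$ orthogonal to $V$ in $L_2(\bom)$. For every $v$,
\[
\fq_0[w_k,v]=\fq_0[u_k,v]=d_k\fb[u_k,v]-(\fq-\fq_0)[u_k,v]=\Odr(\eta)\|v\|.
\]
Hence $\|w_k\|=\Odr(\eta)$ by \eqref{gap} with $z=\lambda$. Therefore $(v_k,v_l)_{L_2(\bom)}=\delta_{kl}+\Odr(\eta)$ and
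\[
\fq[v_k,v_l]=d_k\fb[u_k,v_l]-(\fq-\fq_0)[w_k,v_l]=d_k\delta_{kl}+\Odr(\eta^2).
\]
The $v_k$ become an orthonormal basis of $V$ after a change of basis of the form $\E+\Odr(\eta)$. Since $d_k=\Odr(\eta)$, the matrix of $\fq$ in the new basis is still $\operatorname{diag}(d_k)+\Odr(\eta^2)$. This proves the lemma, because the ordered eigenvalues of two symmetric matrices differ by at most the norm of their difference.
\end{proof}

\section{Uniform resolvent convergence}\label{sec:res}

In this section we use the graph coordinates only. The Dirichlet form of $\Se$ is $\int_\bom A\nabla u\cdot\nabla\overline v\,dx$, where the matrix $A:=JG^{-1}$ has eigenvalues $J$ and $J^{-1}$. Put $\theta:=J^{1/2}-J^{-1/2}$, so that
\begin{equation}\label{theta}
|A^{1/2}-A^{-1/2}|=\theta,\qquad J-1=\theta J^{1/2},\qquad J\leqslant2+\theta^2.
\end{equation}

\begin{lemma}\label{lm:weight}
The inequality $\|\theta w\|_{L_2(\bom)}\leqslant C\e\|w\|$ holds with the norm of either $W_2^1(\om)\oplus W_2^1(\om)$ or $W_2^1(\Se)$ on the right.
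\end{lemma}

\begin{proof}
Let $N:=\int_\bom(|w|^2+|w||\nabla w|)\,dx$. Integrating $\p_\tau(\chi|w|^2)$ along the normals shows that $\int_{\p\om}|w_\pm(P+\tau\nu)|^2ds\leqslant CN$ for $0<\tau\leqslant\tau_0/2$. By \eqref{Jpoint},
\[
\theta^2\leqslant\min\{J-1,(J-1)^2\}\leqslant C\min\{\e\tau^{-1/2},\e^4\tau^{-2}\}.
\]
The last minimum has integral $3\e^2$ over $\tau>0$, and is $\Odr(\e^4)$ for $\tau\geqslant\tau_0/2$. Hence $\|\theta w\|^2_{L_2(\bom)}\leqslant C\e^2N$. Finally, $N\leqslant C\|w\|^2$ for both norms. For the second one this follows from $J\geqslant1$ and
\[
2|w||\nabla w|\leqslant J|w|^2+J^{-1}|\nabla w|^2\leqslant J|w|^2+A\nabla w\cdot\nabla\overline w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:res} and~\ref{th:conv}]
By \eqref{conv}, there is $c>0$ such that $|\kappa_j(\e)-z|\geqslant c(1+\kappa_j(\e))$ for all $j$, all $z\in Z$ and small $\e$. Let $\|f\|_{L_2(\Se)}=1$, so that $\|f\|_{L_2(\bom)}\leqslant1$. Put $u:=(\Ho-z)^{-1}f$ and $w:=u-(\He-z)^{-1}f$. Since $\|u_\pm\|_{W_2^2(\om)}\leqslant C$, Lemma~\ref{lm:weight} gives
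\[
\|\theta u\|_{L_2(\bom)}+\|\theta\nabla u\|_{L_2(\bom)}\leqslant C\e.
\]
By \eqref{theta}, $u$ is then bounded in $W_2^1$ of each half of $\Se$. Its traces on the edge are the limits of $u_\pm(P+\tau\nu)$ in $L_2(\p\om)$ as $\tau\to0$. These agree, so $u\in W_2^1(\Se)$.

Let $v\in C^\infty(\Se)$ be independent of $\zeta$ near the edge. Such functions belong to $W_2^1(\bom)$. They are also dense in $W_2^1(\Se)$: from any smooth $v$ we may subtract $\chi(|\zeta|/\delta)(v-v|_{\zeta=0})$, which has bounded gradient and shrinking support as $\delta\to0$. Testing both resolvent equations with $v$, we obtain
\[
(\nabla w,\nabla v)_{L_2(\Se)}-z(w,v)_{L_2(\Se)}=\int_\bom\big((A-\E)\nabla u\cdot\nabla\overline v-(J-1)(zu+f)\overline v\big)\,dx.
\]
By \eqref{theta} and Lemma~\ref{lm:weight}, the modulus of the right side is at most
\[
\|\theta\nabla u\|_{L_2(\bom)}\|\nabla v\|_{L_2(\Se)}+\|zu+f\|_{L_2(\Se)}\|\theta v\|_{L_2(\bom)}\leqslant C\e\|v\|_{W_2^1(\Se)}.
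\]
Now \eqref{gap} yields $\|w\|_{W_2^1(\Se)}\leqslant C\e$, which is Theorem~\ref{th:res}. Integrating the resolvents over a small circle around $\lambda$ gives the estimate for the projectors. Together with \eqref{conv}, this proves Theorem~\ref{th:conv}.
\end{proof}

\section{Asymptotic expansions}\label{sec:asym}

In view of Lemma~\ref{lm:pert}, it remains to compute $\fq$ on $V$. Take $\psi=\sum c_i\psi_i\in V$ with $\sum c_i^2=1$. Write $\beta:=\sum\beta_{ij}c_ic_j$ and $\Lambda^{(l)}[\psi]:=\sum\Lambda^{(l)}_{ij}c_ic_j$. All estimates below are uniform in $\psi$. The symmetric matrix
\[
T:=2\nabla\psi(\nabla\psi)^*+(\lambda\psi^2-|\nabla\psi|^2)\E
\]
is smooth up to the boundary on each sheet, and on both sheets
\begin{equation}\label{T}
\Div T=2(\Delta\psi+\lambda\psi)\nabla\psi=0,\qquad T\nu\cdot\nu\big|_{\p\om}=\beta.
\end{equation}

\subsection{Reduction to an integral}
We first show that the change of variables drops out of the first-order term.

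\begin{lemma}\label{lm:first}
We have $\fq[\psi,\psi]=-I(\e)+\Odr(\eta^2)$, where
\[
I(\e):=\int_\bom(J-1)\,Te\cdot e\,dx.
\]
\end{lemma}

\begin{proof}
Expand \eqref{forms} to first order in $\widetilde K=\Odr(\eta)$. The term of order zero is $\int_\bom(|\nabla\psi|^2-\lambda\psi^2)\,dy=0$, and the integrand of the linear term is
\[
2\widetilde K\nabla\psi\cdot\nabla\psi-(|\nabla\psi|^2-\lambda\psi^2)\Tr\widetilde K=\widetilde K:T.
\]
Returning to the variable $x$, we find
\[
\fq[\psi,\psi]=\int_\bom(RJG^{-1/2}):(T\circ F)\,\det(\E+K)\,dx+\Odr(\eta^2).
\]
Here $|R|\leqslant C\eta$ and $T\circ F=T+\Odr(\eta)$ by \eqref{R}. Also $\det(\E+K)=1+\Odr(\eta)$ and $|JG^{-1/2}-\E|\leqslant J-1$. The integrand is therefore $R:T+\Odr(\eta(J-1)+\eta^2)$, and \eqref{Jint} gives
\[
\fq[\psi,\psi]=\int_\bom DX:T\,dx-\int_\bom B:T\,dx+\Odr(\eta^2).
\]
The second integral is $I(\e)$. In the first, $DX=B+R$ is integrable and $DX:T=\Div(TX)$ by \eqref{T}. Since $X\to0$ uniformly as $\tau\to0$, the divergence theorem on $\bom^\delta$, with $\delta\to0$, shows that this integral vanishes.
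\end{proof}

\subsection{Expansion of the integral}

\begin{lemma}\label{lm:int}
The limit in \eqref{L1} exists, and
\[
-I(\e)=\e^2\ln\e\,\Lambda^{(0)}[\psi]+\e^2\Lambda^{(1)}[\psi]+\Odr(\e^4|\ln\e|).
\]
\end{lemma}

\begin{proof}
In this proof $o(1)$ refers to $\delta\to0$ with $\e$ fixed. The identity $J-1=\frac12\e^2|\nabla h|^2-\frac12(J-1)^2$ gives
\begin{equation}\label{split}
\begin{aligned}
I(\e)&=\frac{\e^2}2\int_{\bom^\delta}T\nabla h\cdot\nabla h\,dx-N_\delta+o(1),\\
N_\delta&:=\frac12\int_{\bom^\delta}(J-1)^2\,Te\cdot e\,dx.
\end{aligned}
\end{equation}
The first term on the right is $\e^2$ times the sum of the two integrals over $\bom^\delta$ in \eqref{L1}, taken with $\psi_i=\psi_j=\psi$.

To compute $N_\delta$, we replace $\zeta$ by the smooth coordinate $r:=\zeta/p$ in a fixed neighbourhood $|r|\leqslant r_0$ of the edge. The rest of $\bom$ contributes $\Odr(\e^4)$. By \eqref{edge}, $J=\sqrt{1+\e^2/r^2}$, so that
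\[
\frac12(J-1)^2|r|=g(|r|),\qquad g(r):=\frac{(\sqrt{r^2+\e^2}-r)^2}{2r}\leqslant\frac{\e^4}{2r(r^2+\e^2)}\quad(r>0).
\]
The function $\tau=p^2r^2$ is smooth in $(r,P)$ and equals $r^2/(4a_2)+\Odr(r^3)$. Hence the excluded strip $\tau<\delta$ is $-r_-<r<r_+$, with $r_\pm=2\sqrt{a_2\delta}+\Odr(\delta)$. Moreover, $dx=(1+\Odr(\tau))|\p_r\tau|\,dr\,ds$, and $Te\cdot e=\beta+\Odr(\tau)$ by \eqref{edge} and \eqref{T}. Thus, for a smooth function $\gamma$ on $\p\om$,
\[
\frac12(J-1)^2\,Te\cdot e\,dx=g(|r|)\Big(\frac{\beta}{2a_2}+\gamma r+\Odr(r^2)\Big)\,dr\,ds.
\]

We integrate the three terms separately. The last is integrable across $r=0$ and contributes $\Odr(\e^4|\ln\e|)$, by the bound on $g$. The middle one contributes $o(1)$, because $rg(|r|)$ is odd and bounded. In the first we may replace $r_0$ by $\infty$ at the cost of $\Odr(\e^4)$. The substitution $r=\e(1-y)/(2\sqrt y)$, under which $r_\pm$ correspond to points $y_\pm\to1$, gives
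\begin{align*}
\int_{r_\pm}^\infty g\,dr=\frac{\e^2}4\int_0^{y_\pm}\frac{1+y}{1-y}\,dy
&=-\frac{\e^2}4\big(y_\pm+2\ln(1-y_\pm)\big)\\
&=-\frac{\e^2}4\Big(1+\ln\frac{16a_2\delta}{\e^2}\Big)+o(1).
\end{align*}
Adding the two sheets, we obtain
\[
N_\delta=-\e^2\int_{\p\om}\frac{\beta}{4a_2}\big(1+4\ln2+\ln a_2+\ln\delta-2\ln\e\big)\,ds+\Odr(\e^4|\ln\e|)+o(1),
\]
where the $\Odr$-term does not depend on $\delta$. Insert this into \eqref{split}. As $I(\e)$ is finite and independent of $\delta$, the limit in \eqref{L1} exists with $\psi$ in place of $\psi_i$ and $\psi_j$, and hence for all $i,j$ by polarization. Letting $\delta\to0$ gives the stated expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lm:first} and~\ref{lm:int}, the matrix of $\fq$ in the basis $\psi_1,\dots,\psi_m$ is
\[
\e^2\ln\e\,\Big(\Lambda^{(0)}+\frac1{\ln\e}\Lambda^{(1)}\Big)+\Odr(\eta^2).
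\]
Rellich's theorem \cite[Ch.~II, Theorem~6.1]{K} states that the eigenvalues of a matrix which is holomorphic in $t$, and Hermitian for real $t$, can be numbered so as to be holomorphic near any real point. Apply it to $\Lambda^{(0)}+t\Lambda^{(1)}$ at $t=0$. Two of the branches either coincide or do not meet for small $t<0$, so we may assume that $\mu_1(t)\geqslant\dots\geqslant\mu_m(t)$ for such $t$. Since $\ln\e<0$, we then have $\sigma_k=\e^2\ln\e\,\mu_k(1/\ln\e)+\Odr(\eta^2)$, and Lemma~\ref{lm:pert} gives \eqref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BU} S. Bando and H. Urakawa, Generic properties of the eigenvalue of the Laplacian for compact Riemannian manifolds, T\^ohoku Math. J. {\bf 35} (1983), 155--172.

\bibitem{Be} M. Berger, Sur les premi\`eres valeurs propres des vari\'et\'es riemanniennes, Compositio Math. {\bf 26} (1973), 129--149.

\bibitem{BORS} A. Bisterzo, R. Ognibene, P. Roychowdhury and G. Siclari, On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications, arXiv:2608.16788.

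\bibitem{BF09} D. Borisov and P. Freitas, Singular asymptotic expansions for Dirichlet eigenvalues and eigenfunctions of the Laplacian on thin planar domains, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 547--560.

\bibitem{BF} D. Borisov and P. Freitas, On the spectrum of deformations of compact double-sided flat hypersurfaces, Anal. PDE {\bf 6} (2013), 1051--1088. Statements and numbering are quoted from arXiv:1210.4088.

\bibitem{EI} A. El Soufi and S. Ilias, Laplacian eigenvalues functionals and metric deformations on compact manifolds, arXiv:math/0701777.

\bibitem{EK} S. Eswarathasan and T. Kolokolnikov, Laplace--Beltrami spectrum of ellipsoids that are close to spheres and analytic perturbation theory, arXiv:2102.03579.

\bibitem{FS} L. Friedlander and M. Solomyak, On the spectrum of the Dirichlet Laplacian in a narrow strip, Israel J. Math. {\bf 170} (2009), 337--354.

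\bibitem{K} T. Kato, \emph{Perturbation theory for linear operators}, Springer-Verlag, Berlin, 1966.

\bibitem{Ko} V. Kozlov, On the Hadamard formula for nonsmooth domains, J. Differential Equations {\bf 230} (2006), 532--555.

\bibitem{Z} H. Zhang, Arbitrarily many non-degenerate local maxima of first nonzero eigenfunctions on positively curved two-spheres, arXiv:2606.26419.

\end{thebibliography}
\end{document}
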